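\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\N}{\nabla}
\newcommand{\del}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\| #1\|}
\newcommand{\FF}{\mathcal F}
\newcommand{\TT}{\mathcal T}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\hE}{\widehat{E}}
\newcommand{\Eh}{E^{\mathrm{hom}}}
\renewcommand{\bar}[1]{\overline{#1}}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\grad}{grad}

\begin{document}

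\title{T-duality and renormalization group flow without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend T-duality for the $B$-field renormalization group flow on circle bundles to initial data with no symmetry. Given any metric and two-form, once the base is stretched by a large factor $R$ the flow exists for a time of order $R^2$, and it exponentially approaches one member of an exact T-dual pair of solutions. The Buscher dual of its fiber average solves the dual flow up to an exponentially small error, for which we find the optimal exponent.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed manifold with a closed three-form $H_0$. By a \emph{pair} we mean a smooth tensor $E=g+b$, where $g$ is a Riemannian metric and $b$ is a two-form. Write $H=H_0+db$ and $H^2_{ij}=H_{ipq}H_j{}^{pq}$. The \emph{$B$-field renormalization group flow}, or generalized Ricci flow, is
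\begin{equation}\label{flow}
\del_t E=\beta(E):=-2\Rc+\tfrac12H^2-d_g^*H.
\end{equation}
It describes the one-loop renormalization of the nonlinear sigma model. For its basic theory, including short time existence and uniqueness, see \cite{GFS}. A family of functions $f_t$ determines the gauge-equivalent flow
\begin{equation}\label{fflow}
\del_tE=\beta_f(E):=\beta(E)+L_{\grad f}\,g+i_{\grad f}H.
\end{equation}

T-duality \cite{Bu,BEM,CG} assigns to an invariant pair $E$ on a circle bundle $M\to B$ an invariant pair $\TT E$ on a second circle bundle $\bar M\to B$ (cf. \S\ref{s:dual}). Let $K$ generate the action on $M$. Following physical arguments of Haagensen \cite{Haa}, Streets proved that $\TT$ intertwines the flows.

\begin{thm}[{\cite[Theorem 1.2]{St}}]\label{t:streets}
Let $(M,H_0,\theta)$ and $(\bar M,\bar H_0,\bar\theta)$ be topologically T-dual circle bundles. If $E_t$ is an invariant solution of \eqref{flow}, then $\TT E_t$ solves \eqref{fflow} with $f_t=\log g_t(K,K)$.
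\end{thm}

This has since been extended to torus-equivariant Courant algebroids by Garcia-Fernandez \cite{GF}, to Poisson--Lie T-duality by \v Severa and Valach \cite{SV1,SV2}, and to Courant algebroid relations by De Fraja, Marotta and Szabo \cite{DMS}. In each case the data must have an exact symmetry, either an isometry or a generalization of one. The purpose of this paper is to remove the symmetry hypothesis from Theorem \ref{t:streets}. In its place we ask that the base be large compared with the fiber. The initial data need not be close to invariant.

Let $E$ be any pair on $M$. For $R\geq1$ define the \emph{stretched pair} $E^R=E(S_R\,\cdot,S_R\,\cdot)$, where $S_R$ fixes $K$ and multiplies $\ker\theta$ by $R$. Fix a metric $h$ on $B$, and let $\nm{\cdot}_m$ denote the $C^m$ norm of
\[
\gamma=R^2h+\theta\otimes\theta\ \text{ on }M,\qquad \bar\gamma=R^2h+\bar\theta\otimes\bar\theta\ \text{ on }\bar M.
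\]
We write $\av{\cdot}$ for the average over the circle action. A \emph{gauge transformation} is a map $E\mapsto\Psi^*E+\kappa$, where $\Psi$ is a diffeomorphism isotopic to the identity and $\kappa$ is a two-form with $d\kappa=\Psi^*H_0-H_0$. These maps come from automorphisms of the underlying Courant algebroid and preserve \eqref{flow}. A family of them is \emph{bounded} if $\kappa$ and the operators $(\Psi^{\pm1})^*$ are bounded in every norm $\nm{\cdot}_m$, independently of $R$.

In \S\ref{s:fiber} we construct from $E$ an invariant pair $\Eh$, its \emph{homogenization}, which in general is not $\av E$. Replacing $\theta$ by the angle form $dy$ identifies invariant pairs on $M$ and on $B\times S^1$. Let $\Eh_s$, $0\leq s<T_*$, be the maximal solution of \eqref{flow} on $B\times S^1$ with zero background three-form and initial value $\Eh$. Set
\[
\hE_t=\hat g_t+\hat b_t=(\Eh_{t/R^2})^R,\qquad
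\lambda(t)=\frac1{\max_B\hat g_t(K,K)},\qquad \Lambda(t)=\int_0^t\lambda.
\]
Thus $\lambda$ is the first positive eigenvalue of the longest fiber. For $T<T_*$, the function $\Lambda(t)$ is comparable to $t$ on $[0,R^2T]$, uniformly in $R$.

\begin{thm}\label{t:main}
Let $(M,H_0,\theta)$ and $(\bar M,\bar H_0,\bar\theta)$ be topologically T-dual circle bundles, and let $E$ be any pair on $M$. Fix $0<T<T_*$ and $0<\sigma<1$. There are positive constants $R_0,c,C_m$ such that for $R\geq R_0$ the solution of \eqref{flow} with initial value $E^R$ exists on $[0,R^2T]$. Its image $E_t=g_t+b_t$ under a bounded gauge transformation, independent of $t$, has the following properties for every $m$.
\begin{enumerate}
\item $\nm{L_KE_t}_m\leq C_me^{-(1-\sigma)\Lambda(t)}$.
\item With $\bar E_t=\TT\av{E_t}$ and $f_t=\log\av{g_t}(K,K)$,
\[
\nm{\del_t\bar E_t-\beta_{f_t}(\bar E_t)}_m\leq C_me^{-(2-\sigma)\Lambda(t)}.
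\]
\item For each $s\in[0,R^2T)$, and in particular for $s=0$, there is an invariant solution $E^\circ_t$ of \eqref{flow} on $[s,R^2T]$, with T-dual solution $\bar E{}^\circ_t=\TT E^\circ_t$ of \eqref{fflow}, such that
\[
\nm{E_t-E_t^\circ}_m+\nm{\bar E_t-\bar E{}_t^\circ}_m\leq C_me^{-ct},
\qquad \nm{E^\circ_t-\hE_t}_m\leq C_mR^{-c}.
\]
If in addition $t\leq s+cR^2$, then $\nm{\bar E_t-\bar E{}_t^\circ}_m\leq C_me^{-(2-\sigma)\Lambda(t)}$.
\end{enumerate}
In general the numbers $1$ and $2$ in the exponents of \emph{(1)} and \emph{(2)} cannot be increased.
\end{thm}

\begin{rmk}
For invariant $E$ one takes $E_t^\circ=E_t$, and Theorem \ref{t:streets} says that the exponentially small errors vanish. For general $E$, both $L_KE^R$ and the curvature of $E^R$ remain of order one as $R\to\infty$, so the lifespan of order $R^2$ is part of the conclusion. At times of order $R^2$ the errors are $O(e^{-cR^2})$. Without stretching, the flow need not become more symmetric at all (Example \ref{e:bohm}).
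\end{rmk}

The decay of non-invariant modes along short fibers is a familiar mechanism. It appears in the theory of thin domains \cite{HR}, and for Ricci flow in the symmetry improvement theorems of Lai \cite{Lai} and in Lott's comparison of a collapsed flow on $T^3$ with a succession of invariant flows \cite{Lott}. Those comparisons start from a nearly invariant metric. We reach that regime from arbitrary data by solving a nonlinear flow on each fiber. This flow is closely related to the torus-invariant flows of Hamilton \cite[\S11]{Ham}, Lott--Sesum \cite{LS} and Gindi--Streets \cite{GS}. We then obtain a single invariant solution, valid on the whole time interval, by dualizing a Carleman estimate of the kind used for backward uniqueness \cite{LP,AN}.

Two questions are left open. We do not know whether a single exact solution can attain the rate $2\Lambda$ on all of $[0,R^2T]$ when $T$ is large. We also make no claim for torus bundles of rank $k\geq2$, where the fiberwise problem contains the full Ricci flow on $T^k$.

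The paper is organized as follows. Notation and the gauge-fixed equation are set up in \S\ref{s:back}, and the homogenization is constructed in \S\ref{s:fiber}. In \S\ref{s:exist} we establish the lifespan and the decay rate. The invariant solutions are built in \S\ref{s:inv}. Finally, \S\ref{s:proof} completes the proof of Theorem \ref{t:main} and gives examples.

\section{Background}\label{s:back}

Throughout, $B^n$ is closed and connected, the circle is $\mathbb R/2\pi\mathbb Z$, and $\tau=R^2T$. Positive constants $c,C,C_m$ may depend on $E,T,\sigma$ and the background data, but not on $R,t,s$. Neither $c$ nor the lower bound imposed on $R$ depends on $m$. We use the Krylov--Safonov, $L^p$ and Schauder estimates for parabolic equations \cite{Lie}. All of our systems have scalar principal part.

\subsection{T-duality}\label{s:dual}

Let $M,\bar M$ be principal circle bundles over $B$, with connections $\theta,\bar\theta$ and invariant closed three-forms $H_0,\bar H_0$. They are \emph{topologically T-dual} if $H_0-\bar H_0=d(\theta\wedge\bar\theta)$ on $M\times_B\bar M$. An invariant pair on $M$ has a unique expression
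\[
g=\phi\,(\theta+A)^2+g_B,\qquad b=(\theta+A)\wedge\bar A+b_B,
\]
where $\phi,A,\bar A,g_B,b_B$ are tensors on $B$. Its dual $\TT E=\bar g+\bar b$ is given by the Buscher rules \cite[\S5]{St}:
\begin{equation}\label{buscher}
\bar g=\phi^{-1}(\bar\theta+\bar A)^2+g_B,\qquad
\bar b=(\bar\theta+\bar A)\wedge A+b_B-\bar A\wedge A.
\end{equation}
Note that $\TT$ is algebraic and invertible, and commutes with stretching. Evaluating Theorem \ref{t:streets} at $t=0$ gives, for every invariant pair,
\begin{equation}\label{intertwine}
D\TT_E\big(\beta(E)\big)=\beta_{\log\phi}(\TT E).
\end{equation}

\subsection{Stretched geometry}

Let $\N$ be the Levi-Civita connection of $\gamma$. Fix a finite atlas of $B$ with $h$-orthonormal frames, and let $X_i$ be their horizontal lifts. Then $e_0=K$, $e_i=R^{-1}X_i$ is a $\gamma$-orthonormal frame. The \emph{slow norm} $[v]_m$ of a tensor is the $C^m$ norm of its components in these frames, computed in a fixed atlas of $M$. Thus $[E^R]_m$ does not depend on $R$. In this section $\Eh$ may be any invariant pair.

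\begin{lemma}\label{l:geom}
One has $\nm v_m\leq C_m[v]_m$ and
\begin{gather*}
[\N v-\theta\otimes L_Kv]_m\leq C_mR^{-1}[v]_{m+1},\qquad
[\Rm_\gamma]_m+[\N K]_m+[H_0]_m\leq C_mR^{-2},\\
[\hE]_m+R^2[\del_t\hE]_m+R^3[\beta(\hE)-\del_t\hE]_m\leq C_m\quad\text{on }[0,\tau].
\end{gather*}
On invariant tensors, $\nm v_m$ is uniformly equivalent to $\sum_{j\leq m}R^{-j}[v]_j$.
\begin{proof}
We have $[e_0,e_i]=0$ and
\[
[e_i,e_j]=R^{-1}c_{ij}^ke_k-R^{-2}d\theta(X_i,X_j)e_0,
\]
with fixed functions $c_{ij}^k$ on the base. Thus the connection coefficients are $O(R^{-1})$, and they differ by $O(R^{-2})$ from those of the product $B\times S^1$. Every nonzero component of $H_0$ has at least two horizontal indices. This proves everything except the estimate for $\beta(\hE)$. Each derivative of an invariant component costs a factor $R^{-1}$, so the terms of $\beta(\hE)$ containing $d\theta$ or $H_0$ are $O(R^{-3})$. The remaining terms sum to $\del_t\hE$ by the definition of $\Eh_s$.
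\end{proof}
\end{lemma}

The injectivity radius of $\gamma$ is bounded below, so parabolic estimates at unit scale are uniform in $R$. Call a family of pairs \emph{bounded} if $g\geq c\gamma$ and $\nm E_m\leq C_m$ for all $m$. By \eqref{buscher} and the last assertion of the lemma, on bounded families of invariant pairs $\TT$ is Lipschitz and $(D\TT)^{\pm1}$ is bounded in each norm $\nm\cdot_m$, uniformly in $R$.

\subsection{Gauge fixing}

Write a pair as $g+b=\hE+u$, and let $u^+,u^-$ be the symmetric and skew parts of $u$. Following DeTurck, set
\[
W^k=g^{kl}g^{pq}\big(\N_pu^+_{ql}-\tfrac12\N_lu^+_{pq}\big),\qquad \alpha_j=g^{pq}\N_pu^-_{qj},
\]
and consider
\begin{equation}\label{deturck}
\del_tu=\FF(u):=\beta(\hE+u)+L_Wg+i_WH+d\alpha-\del_t\hE.
\end{equation}
The terms $L_Wg$ and $d\alpha$ cancel the non-Laplacian second derivatives of $u$ in $-2\Rc$ and $-d^*H$. Expanding about $u=0$ and using Lemma \ref{l:geom} gives
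\begin{equation}\label{structure}
\FF(u)=g^{pq}\N_p\N_qu+Q_2(g)(\N u,\N u)+R^{-1}Q_1(u)\N u+R^{-2}Q_0(u)u+R^{-3}F_0.
\end{equation}
Here $Q_2$ is a universal expression in $g$ and $g^{-1}$. The components of $Q_1,Q_0,F_0$ are smooth functions of the base point, of $t/R^2\in[0,T]$ and of $R^{-1}\in[0,1]$. Those of $Q_1,Q_0$ also depend smoothly on the components of $u$, as long as $g>0$.

Let $\mathcal O$ be one of the operators $u\mapsto\beta(\hE+u)$, $\FF(u)$, $W$. Suppose that $\hE+u$ and $\hE+v$ are bounded and that $v$ is invariant. Then $D\mathcal O_v$ commutes with averaging, so Taylor's formula yields
\begin{equation}\label{taylor}
\nm{\av{\mathcal O(u)}-\mathcal O(v)}_m\leq C_m\big(\nm{\av u-v}_{m+2}+\nm{u-v}_{m+2}^2\big).
\end{equation}

\section{The fiberwise flow}\label{s:fiber}

Write \eqref{deturck} in components and discard all negative powers of $R$, including those carried by horizontal derivatives. What remains is the \emph{fiberwise flow} for a pair $V=g+b$:
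\begin{equation}\label{cell}
\del_tV=g^{00}L_K^2V+Q_2(g)(\theta\otimes L_KV,\theta\otimes L_KV),\qquad V_0=E.
\end{equation}
It involves neither $R$ nor $\hE$. On a given fiber the components of $V$ are periodic functions of the angle $y$. We may regard them as a pair on $\mathbb R^n\times S^1$ that is invariant under translations of $\mathbb R^n$. Then \eqref{cell} is exactly \eqref{deturck} with Euclidean $\N$, constant $\hE$ and $H_0=0$.

\subsection{Evolution equations}

Let $x^1,\dots,x^n$ be coordinates on $\mathbb R^n$. Put $U_{ij}=V(\del_i,\del_j)$ and $\omega_i=b(\del_y,\del_i)$, and let $G$ be the symmetric part of $U$. Let $\nu$ be the unit normal to the level sets of $y$ with $p:=\nu(y)>0$. Since
\[
g^{-1}=G^{ij}\del_i\otimes\del_j+\nu\otimes\nu,
\]
the data $(U,\nu,\omega)$ determine $V$.

The matrices $U$ with $G>0$, with the metric $|dU|^2=\tr(G^{-1}dU\,G^{-1}dU^T)$, form the symmetric space $\mathcal X=O(n,n)/(O(n)\times O(n))$ familiar from toroidal reduction \cite{MS}. It is complete, simply connected and nonpositively curved. Its geodesic equation is $\ddot U=\dot UG^{-1}\dot U$.

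\begin{lemma}\label{l:cell}
Let $\Box=\del_t-p^2\del_y^2$, acting on components, and let $\varepsilon=p^2|U_y|^2$. Under \eqref{cell},
\[
\Box U=-p^2U_yG^{-1}U_y,\qquad \Box\nu=-\tfrac14\varepsilon\nu,\qquad
\del_t\omega=(p^2\omega_y)_y+\ell,
\]
where $\ell$ is linear in $(U_y,U_{yy})$, with coefficients smooth in $(g,g_y)$.
\begin{proof}
First consider a translation-invariant solution of \eqref{flow}. Write $U=G+Z$, and let a prime denote differentiation along $\nu$. The level sets of $y$ are flat, with second fundamental form $G'/2$ and mean curvature $k=\frac12\tr(G^{-1}G')$. Also $H=\nu^\flat\wedge Z'$. The tangential components of the terms in $\beta$ are therefore
\begin{gather*}
-2\Rc=G''+kG'-G'G^{-1}G',\qquad \tfrac12H^2=-Z'G^{-1}Z',\\
-d^*H=Z''+kZ'-G'G^{-1}Z'-Z'G^{-1}G'.
\end{gather*}
The mixed components of $\Rc$ and $H^2$ vanish, while $\Rc(\nu,\nu)=-k'-\frac14|G'|^2$ and $H^2(\nu,\nu)=|Z'|^2$. Hence
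\begin{equation}\label{ungaugedcell}
\del_tU=\Delta_gU-U'G^{-1}U',\qquad \del_t\nu=-\big(k'+\tfrac14|U'|^2\big)\nu.
\end{equation}
Let $\xi$ solve the heat equation and be the sum of a fixed linear function of $x$ and a function of $(y,t)$. Then $\del_t\xi=\xi''+k\xi'$, and \eqref{ungaugedcell} gives
\begin{equation}\label{xi}
(\del_t-\Delta_g)\xi'=-\tfrac14|U'|^2\xi'.
\end{equation}

We now restore the gauge terms. The field $W^l=g^{ij}\Gamma^l_{ij}$, with the sum over all $n+1$ coordinates, commutes with translations. On $(\del_i,\del_j)$ the tensor $L_Wg+i_WH+d\alpha$ equals $W(U_{ij})$. The scalar heat operator becomes $\del_t-\Delta_g-W$, which annihilates all coordinate functions and agrees with $\Box$ on functions of $(y,t)$. This proves the equation for $U$. Taking $\xi=x^i$ and $\xi=y$ in \eqref{xi} proves the equation for $\nu$. The last equation follows from $\alpha_i=p^2\del_y\omega_i+g^{yj}\del_yZ_{ji}$ and $H=dy\wedge Z_y$.
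\end{proof}
\end{lemma}

\subsection{Convergence}

\begin{prop}\label{p:cell}
For every pair $E$ on $M$, the solution of \eqref{cell} exists for all $t\geq0$. There is an invariant pair $\Eh$ such that $\nm{V_t-\Eh}_{C^m(M)}\leq C_me^{-ct}$ for all $m$.
\begin{proof}
We begin on one fiber, with constants uniform over $B$. By Lemma \ref{l:cell}, $\del_tU=p^2D_yU_y$, where $D$ is the Levi-Civita connection of $\mathcal X$. Let $\rho=\frac12d_{\mathcal X}(U,I)^2$. Hessian comparison gives $\Box\rho\leq-\varepsilon$. Since $p$ is a component of $\nu$, we also have $\Box\log p=p_y^2-\frac14\varepsilon$. Therefore
\[
\Box\rho\leq0,\qquad \Box\big(\tfrac14\rho-\log p\big)\leq0,\qquad \Box|\nu|^2_{\mathrm{Eucl}}\leq0.
\]
By the maximum principle, $U$ stays in a compact subset of $\mathcal X$, $p\geq c$, and $\nu$ is bounded. Next, $Y=pU_y$ satisfies $D_tY=p^2D_y^2Y-\frac14\varepsilon Y$. Hence $\Box\varepsilon\leq-\frac12\varepsilon^2$, so $\varepsilon\leq C/(1+t)$.

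Each component of $(U,\nu)$ now solves a uniformly parabolic scalar equation with bounded source. The Krylov--Safonov, $L^p$ and Schauder estimates bound all derivatives, uniformly in time. Since the equation for $\omega$ is linear, the solution exists for all time.

Using Euclidean norms and integrating over $S^1$, we have
\[
\frac d{dt}\int|U_y|^2\leq-c\int|U_{yy}|^2+C\int|U_y|^4.
\]
As $U_y$ has mean zero and tends uniformly to zero, Wirtinger's inequality shows that it decays exponentially. By interpolation so do its $y$-derivatives. The other two equations then give
\[
\frac d{dt}\int\big(|\nu_y|^2+|\omega-\av\omega|^2\big)\leq-c\int\big(|\nu_{yy}|^2+|\omega_y|^2\big)+Ce^{-ct}.
\]
By Wirtinger's inequality and parabolic estimates, $V_y$ and its $y$-derivatives decay exponentially.

It remains to control derivatives along $B$. For finite times the solution depends smoothly on the base point. Let $z$ be a derivative of order $j\geq1$ of the components of $V$ in the base variables of a local trivialization. Then
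\[
\Box z=O(\vartheta)(|z_y|+|z|)+F,\qquad \vartheta=e^{-ct},
\]
where the first term is linear in $(z,z_y)$. The source $F$ is a polynomial, with bounded coefficients, in the base derivatives of order less than $j$ and their $y$-derivatives. Absorbing the gradient term gives $\Box|z|^2\leq C\vartheta|z|^2+2|z||F|$. Since $\int\vartheta\leq C$,
\begin{equation}\label{growth}
\sup|z_t|\leq C\Big(\sup|z_0|+\int_0^t\sup|F|\Big).
\end{equation}
By induction on $j$ and Schauder estimates in $y$, each $C^m(M)$ norm of $V_t$ grows at most polynomially. Interpolating with $\sup|V_y|\leq Ce^{-ct}$ shows that every $C^m(M)$ norm of $V_y$ is $O(e^{-ct/3})$. By \eqref{cell} the same holds for $\del_tV$, and the proposition follows.
\end{proof}
\end{prop}

\section{Existence and decay}\label{s:exist}

From now on $\Eh$ is the limit in Proposition \ref{p:cell}, and $u$ is the solution of \eqref{deturck} with $u_0=E^R-\hE_0$.

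\subsection{Existence}

\begin{prop}\label{p:exist}
There is $a\in(0,\frac12]$ such that, for large $R$, the solution $u$ exists on $[0,\tau]$, $g\geq c\gamma$, and
\begin{equation}\label{ubound}
|\N^ju|\leq C_j\big(e^{-ct}+R^{-a}(1+t)^{-j/2}\big),\qquad j\geq0.
\end{equation}
\begin{proof}
We first compare with the fiberwise flow. By Lemma \ref{l:geom} and Proposition \ref{p:cell}, $u^0=V^R-\hE$ satisfies $[u^0]_m\leq C_m(e^{-ct}+tR^{-2})$. It solves \eqref{deturck} up to an error that is $O(R^{-1})$ with all derivatives. The difference $z=u-u^0$ vanishes at $t=0$. As long as its parabolic $C^{2+1/2}$ norm is below a small constant, $z$ solves a linear system with uniformly H\"older coefficients and source $O(R^{-1})$. Schauder estimates on successive unit intervals bound that norm by $Ce^{Ct}R^{-1}$.

Put $S=\delta\log R$. Choose $\delta>0$ so small that this bound is $O(R^{-1/2})$ on $[0,S+1]$, and that $\eta:=e^{-cS}=R^{-a}$ has $a\leq\frac12$. The solution then exists on $[0,S+1]$. Higher Schauder estimates give $\nm z_m\leq C_mR^{-1/2}$ there, and so $\nm u_m\leq C_me^{-ct}$.

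For $t\geq S$ we argue in the manner of Simon \cite{Si}. Let $\LL=\del_t-g^{pq}\N_p\N_q$. While $|u|$ is below a small constant, \eqref{structure} gives
\[
\LL|u|^2\leq-c|\N u|^2+CR^{-2}(|u|^2+R^{-2}).
\]
Since $t\leq R^2T$, it follows that $|u|\leq C\eta$, so the smallness persists. Differentiating \eqref{structure} gives
\[
|\LL\N u|\leq C(|\N u|+R^{-1})|\N^2u|+C(|\N u|^2+R^{-2})|\N u|+CR^{-3}\eta,
\]
and hence $\LL|\N u|^2\leq C(|\N u|^2+R^{-2})|\N u|^2+CR^{-4}\eta^2$. While $(1+t-S)|\N u|^2\leq1$, we obtain for a large fixed $N$
\[
\LL\big((1+t-S)|\N u|^2+N|u|^2\big)\leq CR^{-2}\eta^2.
\]
Thus $(1+t-S)|\N u|^2\leq C\eta^2$, and this condition also persists.

At a point with $t\geq S+1$, take the backward parabolic cylinder of radius $c(t-S)^{1/2}$. Lift it by the exponential map of $\gamma$ and rescale it to unit size. For small $c$, Lemma \ref{l:geom} bounds the geometry and the coefficients of \eqref{structure} in the rescaled cylinder. There $u$, its gradient and the inhomogeneous term are $O(\eta)$. The Krylov--Safonov, $L^p$ and Schauder estimates give
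\[
|\N^ju|\leq C_j\eta(1+t-S)^{-j/2}.
\]
The solution therefore extends to $\tau$. Finally, $\eta\leq e^{-ct/2}$ for $t\leq2S$, and $1+t-S\geq\frac12(1+t)$ for $t\geq2S$. This proves \eqref{ubound} after halving $c$.
\end{proof}
\end{prop}

With $\vartheta=e^{-ct}+R^{-a}$, the linearized operator consequently has the form
\begin{equation}\label{linear}
D\FF_u(z)=g^{pq}\N_p\N_qz+O(\vartheta)(|\N z|+|z|),
\end{equation}
and all derivatives of its coefficients are bounded.

\subsection{Decay of the non-invariant part}

\begin{prop}\label{p:decay}
For large $R$ one has $\nm{L_Ku}_m+\nm{u-\av u}_m\leq C_me^{-(1-\sigma)\Lambda(t)}$ on $[0,\tau]$. The time derivatives obey the same estimate.
\begin{proof}
The tensor $w=L_Ku$ has zero average and satisfies $\del_tw=D\FF_u(w)$. Fix $x_0\in B$ and let $\chi=e^{-\delta d(x_0,\cdot)}$, where $d$ is the distance of $R^2h$ and $\delta>0$ is small. Then $\chi$ is invariant, $|\N\chi|\leq\delta\chi$, and $\int_M\chi\,dV_\gamma\leq C(\delta)$. Set
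\[
I=\int_M\chi|w|^2\,dV_\gamma,\qquad J=\int_M\chi\,\hat g^{pq}\,\N_pw\cdot\N_qw\,dV_\gamma.
\]
By Cauchy--Schwarz, $\hat g^{pq}\N_pw\cdot\N_qw\geq\lambda|\N_Kw|^2$. Also $|\N_Kw-L_Kw|\leq CR^{-2}|w|$. Wirtinger's inequality on each fiber therefore gives
\[
J\geq(1-CR^{-2})\lambda I.
\]
Since $|g-\hat g|+|\N g|\leq C\vartheta$, integration by parts in \eqref{linear} gives
\[
\frac{dI}{dt}\leq-2J+C(\vartheta+\delta)(I+J).
\]
Choose $\delta$ small, and $t_0$ and $R$ large, in terms of $\sigma$. Then $dI/dt\leq-2(1-\sigma)\lambda I$ for $t\geq t_0$. As $I\leq C$ on $[0,t_0]$, we get $I\leq Ce^{-2(1-\sigma)\Lambda}$. Interior estimates on unit cylinders bound all derivatives of $w$ over $x_0$ for $t\geq1$, while \eqref{ubound} suffices for $t\leq1$. The constants do not depend on $x_0$. Integrating along the isometric circle action gives the estimate for $u-\av u$.
\end{proof}
\end{prop}

\subsection{Removing the gauge}

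Define diffeomorphisms and pairs, normalized at the \emph{final} time, by
\begin{equation}\label{ungauge}
\del_t\Psi_t=-W_t\circ\Psi_t,\quad\Psi_\tau=\id,\qquad
E_t=\hE_\tau+u_\tau-\int_t^\tau\Psi_r^*\beta(\hE_r+u_r)\,dr.
\end{equation}

\begin{lemma}\label{l:ungauge}
The family $E_t$ is a bounded solution of \eqref{flow}, and $E_0$ is the image of $E^R$ under a bounded gauge transformation. Moreover,
\[
\nm{E_t-\hE_t}_m\leq C_m(e^{-ct}+R^{-a}\log R),\qquad \nm{L_KE_t}_m\leq C_me^{-(1-\sigma)\Lambda(t)}.
\]
\begin{proof}
Let $g,H$ belong to $\hE+u$. By \eqref{deturck}, $\del_t(\Psi_t^*g)=\Psi_t^*(-2\Rc+\frac12H^2)$ and $\del_t(\Psi_t^*H)=-d\Psi_t^*d^*H$. Thus $E_t$ has metric $\Psi_t^*g$ and three-form $\Psi_t^*H$, and it solves \eqref{flow}. It also follows that $\kappa=E_0-\Psi_0^*E^R$ is a two-form with $d\kappa=\Psi_0^*H_0-H_0$.

Since $1+t\leq CR^2$, \eqref{ubound} implies
\[
\nm{\N W}_m+R^{-1}\nm W_m+\nm{\beta(\hE+u)-\del_t\hE}_m\leq C_m\Big(e^{-ct}+\frac{R^{-a}}{1+t}\Big).
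\]
The integral of the right side over $[t,\tau]$ is $O(e^{-ct}+R^{-a}\log R)$. Along a flow line, $d\Psi_t$ and its covariant derivatives satisfy a triangular system of linear ordinary differential equations. Every term contains $\N W$ or $\Rm_\gamma*W$, or a derivative of one of these. By Gronwall's inequality, $(\Psi_t^{\pm1})^*$ is uniformly bounded in every $\nm\cdot_m$. For any tensor $v$,
\begin{equation}\label{pull}
\Psi_t^*v-v=\int_t^\tau\Psi_r^*L_{W_r}v\,dr.
\end{equation}
For $v=\del_t\hE$ we have $\nm v_m+R\nm{\N v}_m\leq C_mR^{-2}$, so \eqref{pull} is $O(R^{-2}(e^{-ct}+R^{-a}\log R))$. Inserting these bounds in \eqref{ungauge} proves the first estimate. The boundedness of $E_t$ and $\kappa$ follows.

For the second estimate, $\del_t(\Psi_t^*K)=\Psi_t^*L_KW$. Since $\lambda\geq c$, Proposition \ref{p:decay} gives $\nm{\Psi_t^*K-K}_m\leq C_me^{-(1-\sigma)\Lambda(t)}$. Apply the identity
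\[
L_K\Psi_t^*v=\Psi_t^*L_Kv+L_{K-\Psi_t^*K}\Psi_t^*v
\]
to $v=\beta(\hE+u)$. This bounds $L_K\del_tE_t$ by $C_me^{-(1-\sigma)\Lambda(t)}$. Integrating back from $\tau$, where $L_KE_\tau=L_Ku_\tau$, completes the proof.
\end{proof}
\end{lemma}

\section{Invariant solutions}\label{s:inv}

We now find an exact invariant solution of \eqref{deturck} that is exponentially close to $\av u$. Flowing from the averaged data would not suffice, because an invariant error need not decay on the time scale of the fibers. In this section we assume $\sigma<\frac15$.

\subsection{An approximate solution}

\begin{lemma}\label{l:slow}
For each fixed $N$, one has $[u_t]_m\leq C_{m,N}$ for $t\leq N\log R$.
\begin{proof}
Choose finitely many vector fields on $B$ that span each tangent space, and let $Y$ range over their horizontal lifts. By Lemma \ref{l:geom}, the commutator $[\N,\N_Y]$ has the form $\N Y*\N+\Rm_\gamma*Y$, with coefficients bounded in all slow norms. Thus $z=\N_{Y_1}\cdots\N_{Y_j}u$ has bounded initial data and solves $\del_tz=D\FF_u(z)+F$. Here $F$ is a polynomial, with bounded coefficients, in expressions of this type with fewer than $j$ factors and in their $\N$-derivatives.

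We have \eqref{linear} and $\int_0^{N\log R}\vartheta\leq C_N$, so the proof of \eqref{growth} applies. Induction on $j$ and Schauder estimates give $[u]_m\leq C_m(1+t)^{C_m}$. Interpolation on the fixed manifold $M$ now gives
\[
[u]_m^2\leq C_m[u]_0[u]_{2m}\leq C_m(e^{-ct}+R^{-a})(1+t)^{C_{2m}},
\]
which is bounded for $t\leq N\log R$.
\end{proof}
\end{lemma}

\begin{lemma}\label{l:approx}
For each integer $k\geq2$ and large $R$ there is an invariant family $v_t$ on $[0,\tau]$ with
\begin{gather*}
|\N^jv|\leq C_jR^{-a}(1+t)^{-j/2},\qquad \nm{v-\av u}_m\leq C_me^{-(2-3\sigma)\Lambda},\\
\nm{\FF(v)-\del_tv}_m\leq C_mR^{-k}e^{-(2-4\sigma)\Lambda}.
\end{gather*}
The last estimate also holds for the time derivative of $\FF(v)-\del_tv$.
\begin{proof}
Let $F=\FF(\av u)-\del_t\av u=\FF(\av u)-\av{\FF(u)}$. By \eqref{taylor} and Proposition \ref{p:decay}, $\nm F_m\leq C_me^{-(2-2\sigma)\Lambda}$. Differentiating the integral form of the Taylor remainder gives the same bound for $\del_tF$.

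Put $t_1=N\log R$, with $N$ so large that $e^{-\sigma\Lambda(t_1)}\leq R^{-k}$ and $e^{-ct_1/2}\leq R^{-a}$, where $c$ is as in \eqref{ubound}. Then $\av u$ itself has the required properties for $t\geq t_1-1$. On $[0,t_1]$, Lemma \ref{l:slow} bounds all slow norms of $F$ and $\del_tF$. Interpolation therefore gives
\[
[F]_m+[\del_tF]_m\leq C_me^{-(2-3\sigma)\Lambda}.
\]
On this interval define
\[
v^0=\av u,\qquad v^{j+1}_t=\av{u_{t_1}}-\int_t^{t_1}\FF(v^j).
\]
For invariant $v,\tilde v$ with bounded slow norms and uniformly positive metrics, \eqref{structure} gives
\[
[\FF(v)]_m\leq C_mR^{-2},\qquad [\FF(v)-\FF(\tilde v)]_m\leq C_mR^{-2}[v-\tilde v]_{m+2}.
\]
Inductively, each $v^j$ with $1\leq j\leq k$ has bounded slow norms and $|v^j|\leq CR^{-a}$, so the iteration is well defined. Since $v^1-v^0=-\int_t^{t_1}F$, we also get
\[
[v^{j+1}-v^j]_m+[\del_t(v^{j+1}-v^j)]_m\leq C_mR^{-2j}e^{-(2-3\sigma)\Lambda},\qquad 0\leq j<k.
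\]
Hence $\FF(v^k)-\del_tv^k=\FF(v^k)-\FF(v^{k-1})$ and its time derivative are $O(R^{-2k}e^{-(2-3\sigma)\Lambda})$. By invariance, $|\N^jv^k|\leq C_jR^{-j}$ for $j\geq1$. Thus $v^k$ has the required properties on $[0,t_1]$.

Finally set $v=\av u+\zeta(t)(v^k-\av u)$, where the cutoff $\zeta$ falls from $1$ to $0$ on $[t_1-1,t_1]$. The error on that interval is $O(e^{-(2-3\sigma)\Lambda})$, which suffices by the choice of $N$.
\end{proof}
\end{lemma}

\subsection{A weighted right inverse}

Put $q=2+n/2$ and $k=2q+2$, and take $v$ from Lemma \ref{l:approx}. Fix $s\in[0,\tau)$. For $t\geq s$ define
\[
\EE(z)=\FF(v+z)-\del_tv,\qquad \mu(t)=R^{-2}+\frac{R^{-a}}{1+t}.
\]
Extend the operator $\EE$ and the function $\mu$ to $[s-2,s]$ by their values at $t=s$. Note that $\int_{s-2}^\tau\mu\leq C$. Let $g$ be the metric of $\hE+v$, extended in the same way. The linearization $L=D\EE_0$ can be written
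\[
L=-P+\mathcal A,\qquad P=-\N_pg^{pq}\N_q,\qquad \mathcal A=A_1*\N+A_0.
\]
By \eqref{structure} and Lemma \ref{l:approx},
\begin{equation}\label{coeff}
|A_1|^2+|\N A_1|+|A_0|+|\del_tg|\leq C\mu.
\end{equation}

For a large constant $\Gamma$ define a weight $\psi$ by
\[
\psi(s)=(2-4\sigma)\Lambda(s),\qquad \dot\psi(t)=(2-4\sigma)\lambda(s)\exp\Big(-\Gamma\int_s^t\mu\Big).
\]
Then $c\leq\dot\psi\leq C$. The function $\log\lambda$ has Lipschitz constant $O(R^{-2})$. Hence, for large $\Gamma$ and then large $R$, we have on $[s,\tau]$
\begin{equation}\label{psi}
ct\leq\psi(t)\leq(2-4\sigma)\Lambda(t),\qquad \psi(t)\geq(2-5\sigma)\Lambda(t)\ \text{ if }t\leq s+cR^2.
\end{equation}
Let $\mathbf X$ be the space of invariant two-tensors on $M\times[s-1,\tau]$ with norm
\[
\nm z_{\mathbf X}=\sup_{s\leq t\leq\tau}e^{\psi(t)}\nm z_{C^{2+1/2}(M\times[t-1,t])},
\]
using the parabolic H\"older norms of $\gamma$. Define $\mathbf Y$ in the same way with $C^{1/2}$.

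\begin{lemma}\label{l:inverse}
For large $\Gamma$ and then large $R$, the operator $\del_t-L$ has a linear right inverse $\GG:\mathbf Y\to\mathbf X$ of norm at most $CR^q$.
\begin{proof}
In this proof $\nm\cdot$ and $(\cdot,\cdot)$ refer to $L^2(M,\gamma)$. Put $D=P-\dot\psi$ and
\[
\mathcal P=e^\psi(\del_t-L)e^{-\psi}=\del_t+D-\mathcal A.
\]
Let $\xi$ be smooth with compact support in $M\times(s-2,\tau)$. Since $D$ is symmetric and $-\ddot\psi=\Gamma\mu\dot\psi$, integration by parts in time gives
\[
\int\nm{-\dot\xi+D\xi}^2dt=\int\Big(\nm{\dot\xi}^2+\nm{D\xi}^2+(\dot P\xi,\xi)+\Gamma\mu\dot\psi\nm\xi^2\Big)dt.
\]
By \eqref{coeff} and the identity $(P\xi,\xi)=(D\xi,\xi)+\dot\psi\nm\xi^2$,
\begin{align*}
|(\dot P\xi,\xi)|+\nm{\mathcal A^*\xi}^2&\leq C\mu(P\xi,\xi)+C\mu^2\nm\xi^2\\
&\leq\tfrac12\nm{D\xi}^2+C'(\mu\dot\psi+\mu^2)\nm\xi^2,
\end{align*}
where $C'$ is independent of $\Gamma$. Using $\nm{\mathcal P^*\xi}^2\geq\frac12\nm{-\dot\xi+D\xi}^2-\nm{\mathcal A^*\xi}^2$, we conclude that
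\[
\int\nm{\mathcal P^*\xi}^2dt\geq\int\mu\Big(\big(\tfrac12\Gamma-C'\big)\dot\psi-C'\mu\Big)\nm\xi^2dt\geq cR^{-2}\int\nm\xi^2dt.
\]
For the last step we fix $\Gamma>2C'$ and use that $\mu\to0$ uniformly as $R\to\infty$.

Given $F\in\mathbf Y$, extend it to $[s-2,s-1]$ by its value at $s-1$. By the preceding inequality and the Riesz theorem, there is a unique $Z$ in the space-time $L^2$ closure of the range of $\mathcal P^*$ such that
\[
\int(Z,\mathcal P^*\xi)\,dt=\int(e^\psi F,\xi)\,dt\qquad\text{for all }\xi.
\]
It depends linearly on $F$, and it is invariant by uniqueness. The space-time volume is $O(R^{n+2})$, so
\[
\nm Z_{L^2}\leq CR\nm{e^\psi F}_{L^2}\leq CR^q\nm F_{\mathbf Y}.
\]
Set $\GG F=e^{-\psi}Z$, which solves $(\del_t-L)\GG F=F$. The coefficients of $L$ are uniformly smooth in space and Lipschitz in time, and $\dot\psi$ is bounded. Interior regularity on backward unit cylinders now gives the bound in $\mathbf X$.
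\end{proof}
\end{lemma}

\begin{prop}\label{p:exact}
For large $R$ there is a smooth invariant solution $u^\circ$ of \eqref{deturck} on $[s,\tau]$ with
\[
\nm{u^\circ-\av u}_m\leq C_me^{-\psi},\qquad |\N^ju^\circ|\leq C_jR^{-a}(1+t)^{-j/2}.
\]
\begin{proof}
Write $\EE(z)=\EE(0)+Lz+\mathcal N(z)$. Lemma \ref{l:approx} and \eqref{psi} give $\nm{\EE(0)}_{\mathbf Y}\leq CR^{-2q-2}$. Since $\psi$ is bounded below, on a small ball in $\mathbf X$ we have
\[
\nm{\mathcal N(z)-\mathcal N(\tilde z)}_{\mathbf Y}\leq C(\nm z_{\mathbf X}+\nm{\tilde z}_{\mathbf X})\nm{z-\tilde z}_{\mathbf X}.
\]
On the ball of radius $R^{-q-1}$, the map $z\mapsto\GG(\EE(0)+\mathcal N(z))$ thus has size $O(R^{-q-2})$ and Lipschitz constant $O(R^{-1})$. It has a fixed point, which solves $\del_tz=\EE(z)$ on $[s-1,\tau]$. Interior Schauder estimates give $\nm z_m\leq C_mR^{-q-1}e^{-\psi}$ on $[s,\tau]$. Take $u^\circ=v+z$.
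\end{proof}
\end{prop}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{The duality estimates}

\begin{proof}[Proof of \emph{(1)--(3)}]
We use the preceding results with $\sigma<\frac15$, and replace $\sigma$ by $\sigma/5$ at the end. Proposition \ref{p:exist} and Lemma \ref{l:ungauge} give the existence statement and (1). By \eqref{taylor},
\[
\del_t\av{E_t}-\beta(\av{E_t})=\av{\beta(E_t)}-\beta(\av{E_t})=O\big(e^{-(2-2\sigma)\Lambda}\big)
\]
in every $\nm\cdot_m$. Applying $D\TT$ and using \eqref{intertwine} proves (2).

For (3), apply the construction \eqref{ungauge} to $u^\circ$, obtaining $W^\circ,\Psi^\circ,E^\circ$. The maps $\Psi^\circ_t$ are equivariant, so $E_t^\circ$ is invariant. The proof of Lemma \ref{l:ungauge} applies without the term $e^{-ct}$. It shows that $E^\circ_t$ solves \eqref{flow} and that $\nm{E_t^\circ-\hE_t}_m\leq C_mR^{-a}\log R$. By Theorem \ref{t:streets}, $\TT E^\circ_t$ solves \eqref{fflow}.

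Call a family of tensors $\xi_t$ \emph{balanced} if $\nm{\xi_t}_m^2+\nm{\av{\xi_t}}_m\leq C_me^{-\psi(t)}$ for all $m$. Since $\dot\psi\geq c$, integration over $[t,\tau]$ preserves this property. By Propositions \ref{p:decay} and \ref{p:exact}, $u-u^\circ$ is balanced. By \eqref{taylor}, so are
\[
X_t=(\Psi_t^\circ)^*(W_t-W_t^\circ),\qquad
\xi_t=(\Psi_t^\circ)^*\big(\beta(\hE+u)-\beta(\hE+u^\circ)\big).
\]
The maps $\Theta_t=(\Psi_t^\circ)^{-1}\circ\Psi_t$ have bounded pullbacks and satisfy $\del_t\Theta_t=-X_t\circ\Theta_t$ and $\Theta_\tau=\id$. With $Y_t=\del_tE_t^\circ$ we have $\del_tE_t=\Theta_t^*(Y_t+\xi_t)$. Apply the analogue of \eqref{pull} for $\Theta$ once to $\xi_t$ and twice to $Y_t$. This gives
\[
\del_t(E_t-E^\circ_t)=\xi_t+\int_t^\tau L_{X_r}Y_t\,dr+O(e^{-\psi(t)}).
\]
The right side is balanced, because $Y_t$ is invariant and bounded. As $E_\tau-E_\tau^\circ=u_\tau-u_\tau^\circ$, it follows that $E_t-E_t^\circ$ is balanced. Now (3) follows from \eqref{psi} and the Lipschitz property of $\TT$.
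\end{proof}

\subsection{Sharpness}

The following proposition is the last assertion of Theorem \ref{t:main}.

\begin{prop}
There is a pair on $T^3\to T^2$ with $\Lambda(t)=t$ and the following property. For any bounded gauge transformations such that \emph{(1)} holds with some $\sigma<1$, neither \emph{(1)} nor \emph{(2)} holds with a negative $\sigma$ and constants independent of $R$.
\begin{proof}
Take $\theta=dy$, $h=dx_1^2+dx_2^2$, $H_0=0$, $b=0$, and
\[
g=e^{2w(y)}dx_1^2+e^{-2w(y)}dx_2^2+r(y)^2dy^2.
\]
By \eqref{ungaugedcell} the flow is $\del_tw=r^{-1}(r^{-1}w_y)_y$ and $\del_tr=2w_y^2/r$. These equations are unchanged by stretching. Start with $w=\sin y$ and $r=1$, so that $w$ remains odd and $r$ remains even. The gauge field of the fiberwise flow decays exponentially. Hence Proposition \ref{p:cell} shows that $w\to0$ and that $r$ has a positive limit, with exponential convergence in $C^\infty$. After an odd reparametrization of $y$ and a rescaling of $r$ and $t$, this limit is $1$. Let $E$ be the resulting initial metric. Then $\Eh=h+dy^2$ and $\Lambda(t)=t$.

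Since $r_y$ is odd, we have $r^{-1}(r^{-1}\cos y)_y=-(1+O(e^{-ct}))\sin y$. The maximum principle on $[0,\pi]$ gives $ce^{-t}\sin y\leq w\leq Ce^{-t}\sin y$. Consequently the stretched solution satisfies
\begin{equation}\label{lower}
\nm{L_Kg_t}_0\geq ce^{-t},\qquad \av{e^{2w}}-1=\av{\cosh2w}-1\geq ce^{-2t}.
\end{equation}
The metric $\av{g_t}$ is flat, so its error in \eqref{flow} is $\del_t\av{g_t}$. By \eqref{lower} this is not $O(e^{-(2+\delta)t})$ for any $\delta>0$.

Now suppose that (1) holds after a bounded gauge transformation $(\Psi,\kappa)$, and let $K'=\Psi_*K$. Taking $t=\tau$ shows that $L_{K'}\gamma=O(e^{-cR^2})$ with all derivatives. As $\gamma$ is flat, $\N^2K'$ is a linear expression in $\N L_{K'}\gamma$. The diameter is $O(R)$, so $K'$ differs from a parallel field by $O(R^2e^{-cR^2})$. Its orbits have period $2\pi$ and are homotopic to the fibers. Therefore $K'-K=O(R^2e^{-cR^2})$ with all derivatives.

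For fixed $t$, the Lie derivatives and averages of $g_t$ and $\del_tg_t$ for $K'$ thus differ from those for $K$ by $o(1)$ in $\nm\cdot_2$ as $R\to\infty$. The form $\kappa$ is closed and does not affect the error in \eqref{flow}. Since $(D\TT)^{-1}$ is bounded, an estimate (1) or (2) with negative $\sigma$ would pass to the limit and contradict the previous paragraph.
\end{proof}
\end{prop}

\subsection{Examples}

\begin{ex}
Let $M\to B$ be any circle bundle with $H_0=0$. Its dual is $B\times S^1$ with $\bar\theta=dy$ and $\bar H_0=-\bar\theta\wedge d\theta$. Take $E=h+r^2\theta\otimes\theta$, where $r$ is any positive function on $M$. In Lemma \ref{l:cell} the matrix $U$ is constant and $p=1/r$, so $\del_tr=-p_{yy}$ and $\av r$ is conserved. Hence
\[
\Eh=h+\av r^2\theta\otimes\theta.
\]
The initial radius of the exact dual solution with $s=0$ therefore tends to $1/\av r$ as $R\to\infty$. Dualizing the average of $E$ would give $\av{r^2}^{-1/2}$ instead.

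For the Hopf fibration over the unit sphere with $\av r=1$, we have $T_*=\frac12$. The dual solution on $S^2\times S^1$ is $(R^2-2t)h+\bar\theta\otimes\bar\theta+O(R^{-c})$. This is a non-invariant version of the Hopf example in \cite{St}. If $B$ is an orientable surface with $\chi(B)\leq0$, then $\Eh_s$ is a warped product Ricci flow, which exists for all time by \cite[Theorem 1.1]{LS}. In this case Theorem \ref{t:main} applies for every $T$, and the lifespan of the flow from $E^R$, divided by $R^2$, tends to infinity.
\end{ex}

\begin{ex}\label{e:bohm}
The circle bundle $S^5\to\mathbb{CP}^2$ carries B\"ohm's inhomogeneous Einstein metrics, which have cohomogeneity one with principal orbit $S^2\times S^2$ \cite{Bo}. Every Killing field of such a metric is tangent to the principal orbits, since otherwise the isometry group would be transitive. It therefore has a zero. The flow with $H=0$ is homothetic. So for the generator $K'$ of any free circle action, $\sup|L_{K'}g_t|_{g_t}$ is a positive constant. Multiplying the whole metric by $R^2$ produces a lifespan of order $R^2$ with no gain of symmetry. Theorem \ref{t:main} thus depends on enlarging the base relative to the fiber.
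\end{ex}

\end{document}
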